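\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Optimal packings from Heisenberg groups]{Optimal packings from Heisenberg groups in a positive proportion of ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For infinitely many prime powers $q$, we show that the Heisenberg group over $\F_q$ generates an equiangular tight frame of $q^2$ vectors in $\C^{rq}$ for a positive proportion of all ranks $r$. Each of these frames gives $q^2$ equichordal subspaces of dimension $r$ in $\C^q$, the largest number possible. This is a rank-$r$ analogue of the configurations in Zauner's conjecture. The ratios $r/q$ that occur are dense in $[0,1]$, whereas the ratios previously known or predicted accumulate only at a countable set. None of the frames has the size of a harmonic frame or a central group frame, and almost all of them violate Fickus's divisibility conjecture.
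\end{abstract}

\section{Introduction}

Which optimal packings are orbits of a group? Any $n>m$ unit vectors in $\C^m$ obey the \emph{Welch bound}~\cite{Welch}
\[
\max_{i\neq j}|\langle\phi_i,\phi_j\rangle|\geq\sqrt{\frac{n-m}{m(n-1)}}.
\]
Equality holds exactly when the vectors form an \emph{equiangular tight frame} (ETF), meaning that $\sum_i\phi_i\phi_i^*$ is scalar and $|\langle\phi_i,\phi_j\rangle|$ is constant for $i\neq j$. An ETF is therefore an optimal packing of lines; see \cite{FM} for a survey.

ETFs generated by abelian groups amount to difference sets~\cite{SH,XZG}, so they require
\begin{equation}\label{eq:int}
n-1\mid m(m-1).
\end{equation}
Iverson, Jasper and Mixon~\cite{IJM} turned to nonabelian groups in search of new ETFs. They assembled an infinite family from copies of a Heisenberg group, with $m/n\to1/2$. They also proved that every ETF of the kind they considered, namely every equiangular \emph{central} group frame, is still subject to \eqref{eq:int}.

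The Heisenberg group itself can escape \eqref{eq:int}. It acts on $\C^d$ by $d^2$ operators $W_h$, up to phase. Call an orthogonal projection $P$ of rank $r$ \emph{fiducial} if $|\tr(PW_h)|$ is constant for $h\neq0$. The matrices $W_hP$ then form an ETF of $d^2$ vectors in dimension $rd$. In addition, the ranges of the projections $W_hPW_h^*$ are \emph{equichordal}: any two are the same chordal distance apart. They form an optimal packing of subspaces~\cite{CHS}, and $\C^d$ cannot hold more than $d^2$ equichordal subspaces of equal dimension. Following~\cite{AFK}, a set of $d^2$ such subspaces is an \emph{$r$-SIC}. The existence of $1$-SICs for all $d$ is Zauner's conjecture~\cite{Z}.

Few ranks have been within reach. For odd $d$, there are $r$-SICs with $r=(d\pm1)/2$~\cite{App,ABFG}. Appleby, Flammia and Kopp~\cite{AFK} gave a conditional construction from Stark units whenever
\begin{equation}\label{eq:AFK}
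r(d-r)\mid d^2-1.
\end{equation}
Recent preprints~\cite{RW1,AFK2,RW2} supply the missing ingredients, at least for $r=1$, and thereby prove Zauner's conjecture. For fixed $\alpha>0$, fewer than $2/\alpha$ ranks between $\alpha d$ and $d/2$ satisfy \eqref{eq:AFK}. A parameter count suggests that there should be no others. Projections of rank $r\approx wd$ depend on about $2w(1-w)d^2$ real parameters, while a fiducial must satisfy about $d^2/2$ equations.

This paper shows that fiducials are nevertheless plentiful when the Heisenberg group is taken over a suitable finite field. Fix $\alpha>0$ and a sufficiently large prime $p\equiv3\pmod 8$. We find a power $q_0$ of $p$ such that, for all large odd $j$, the Heisenberg group over the field of order $q=q_0^j$ generates an ETF with
\[
m=rq,\qquad n=q^2
\]
for \emph{every} multiple $r$ of $q_0-1$ with $\alpha q\leq r<q/2$. In particular, $r$-SICs exist in dimension $q$ for a positive proportion of all ranks. To our knowledge, these are the first $r$-SICs for which $r/d$ has a prescribed limit. As a by-product, we obtain group-generated counterexamples to the conjecture of Fickus~\cite{Mix} that one of $m$, $n-m$ and $n-1$ must divide the product of the other two.

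Our fiducials are sparse matrices. Section~2 translates the fiducial property into a condition on each diagonal of $P$, and solves the condition on the main diagonal. Section~3 develops two operations that adjust the entries of a sparse projection. Section~4 uses them to build projections with that main diagonal and with prescribed moduli elsewhere. Section~5 arranges copies of these projections in $\F_q$ so that the remaining diagonals come out right.

Several ingredients are borrowed. Spreading a sparse matrix with Hadamard matrices is the idea behind Steiner ETFs~\cite{GS,FMT}. Passing fractional traces along a chain of $2\times2$ blocks comes from spectral tetris~\cite{CFMWZ}. The main diagonal is modeled on Paley tournaments, as in~\cite{Renes}, and Lemma~\ref{lem:flat} adapts Dillon's partial spread functions~\cite{Dillon}. The final arrangement follows Wilson's cyclotomic method for difference families~\cite{Wilson}, in the form based on Weil's bound~\cite{BP}.

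\section{Heisenberg orbits and fiducial projections}

In this section we state the main theorem and take the first step toward its proof.

\subsection{Review of fiducial projections}

Let $q$ be a power of an odd prime $p$, and let $\psi$ be the canonical additive character of $\F_q$. For $y,b\in\F_q$, define a unitary operator on $\C^{\F_q}$ by
\[
(W_{y,b}f)(z)=\psi(bz)f(z-y).
\]
These operators generate the \emph{Heisenberg group} over $\F_q$, which has order $pq^2$. The $q^2$ operators $W_h$, $h\in\F_q^2$, are orthogonal in the Hilbert--Schmidt inner product, and each has squared norm $q$.

\begin{defn}
An orthogonal projection $P$ on $\C^{\F_q}$ of rank $r$, where $0<r<q$, is \emph{fiducial} if
\[
|\tr(PW_h)|=\beta:=\sqrt{\frac{r(q-r)}{q^2-1}}\qquad(h\neq0).
\]
\end{defn}

If $P$ is fiducial, then so is $I-P$. The following facts are standard; see~\cite{ABFG,AFK}.

\begin{prop}\label{prop:fid}
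Let $P$ be fiducial of rank $r$.
\begin{enumerate}[(i)]
\item $\{W_hP\}_{h\in\F_q^2}$ is an ETF for the $rq$-dimensional space of matrices $X$ with $XP=X$.
\item The projections $W_hPW_h^*$ form an $r$-SIC. That is, they are distinct, and the trace of the product of any two of them is the same.
\end{enumerate}
\end{prop}

\begin{proof}
Inner products between distinct vectors in (i) have modulus $\beta$. When $XP=X$, we have $\sum_h|\langle X,W_hP\rangle|^2=\sum_h|\langle X,W_h\rangle|^2=q\|X\|^2$. This proves (i). For $h\neq0$, there is a nontrivial character $\chi$ of $\F_q^2$ with $W_hW_{h'}W_h^*=\chi(h')W_{h'}$. Expanding $P$ in the basis $\{W_{h'}\}$ gives
\[
\tr(PW_hPW_h^*)=\frac1q\sum_{h'}|\tr(PW_{h'})|^2\chi(h')=\frac{r^2-\beta^2}{q}<r.\qedhere
\]
\end{proof}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0<\alpha<1/2$. For every sufficiently large prime $p\equiv3\pmod8$, there is a power $q_0$ of $p$ with the following property. If $j$ is a sufficiently large odd integer and $q=q_0^j$, then $\C^{\F_q}$ has a fiducial projection of rank $r$ for every multiple $r$ of $q_0-1$ with $\alpha q\leq r<q/2$.
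\end{theorem}

We will verify the fiducial property one diagonal at a time, using the formula
\begin{equation}\label{eq:diag}
\tr(PW_{y,b})=\psi(by)\sum_{z\in\F_q}P(z,z+y)\psi(bz).
\end{equation}
A function $f$ on a finite abelian group is \emph{flat} if $|\sum_af(a)\chi(a)|$ is the same for all characters $\chi$. The common value is then $(\sum_a|f(a)|^2)^{1/2}$. Complex conjugates and tensor products of flat functions are flat.

\begin{example}
Let $P$ project onto the odd functions, so that $r=(q-1)/2$ and $\beta=1/2$. Its main diagonal is $0$ at the origin and $1/2$ elsewhere. Every other diagonal has a single nonzero entry, namely $P(-y/2,y/2)=-1/2$. By \eqref{eq:diag}, $P$ is fiducial. Our fiducials also vanish at the origin and have a bounded number of nonzero entries on each diagonal other than the main one.
\end{example}

\subsection{The main diagonal}

For $\eps\in\F_2^3$, let $\bar\eps$ be the result of changing its first coordinate. The next lemma produces a main diagonal with at most eight values off the origin, no matter how large a power of $2$ divides $q-1$.

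\begin{lemma}\label{lem:maindiag}
Suppose $p\equiv3\pmod8$, and let $2^a\geq8$ be the exact power of $2$ dividing $q-1$. Let $0<r<q/2$, and put $w=r/(q-1)$. There is a partition $\{R_\eps\}_{\eps\in\F_2^3}$ of $\F_q^\times$ into sets of equal size, each a union of cosets of the subgroup of index $2^a$, and there are real numbers $\sigma_\eps$, such that:
\begin{enumerate}[(i)]
\item $\sigma_{\bar\eps}=-\sigma_\eps$, and $\frac18\sum_\eps\sigma_\eps^2=w(1-w)-\beta^2<1/q$.
\item If $d(0)=0$ and $d=w+\sigma_\eps$ on $R_\eps$, then $|\sum_zd(z)\psi(bz)|=\beta$ for all $b\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Direct calculation gives
\[
\lambda^2:=\beta^2-w^2=\frac{rq(q-1-2r)}{(q-1)^2(q+1)}\geq0
\qquad\text{and}\qquad
w(1-w)-\beta^2=\frac{\lambda^2}{q}<\frac1q.
\]
Fix a generator $\omega$ of $\F_q^\times$. The \emph{digits} of $\omega^k$ are the first three digits of $k\bmod2^a$, written in binary with $a$ digits. Multiplication by $-1$ changes the first digit and preserves the other two. Let $S(b)$ be $1$ or $-1$ according as the first digit of $b$ is $0$ or $1$, and put $S(0)=0$. Since $S$ is odd, the function
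\[
\sigma(z)=\frac{i\lambda}{q}\sum_bS(b)\psi(-bz)
\]
is real and odd. We have $\sum_z\sigma(z)\psi(bz)=i\lambda S(b)$, and the mean of $\sigma^2$ over $\F_q^\times$ is $\lambda^2/q$. If $d(0)=0$ and $d=w+\sigma$ elsewhere, then the sum in (ii) is $-w\pm i\lambda$, which has modulus $\beta$.

Let $R_\eps$ be the set of $z$ for which $-1/z$ has digits $\eps$. It remains to show that $\sigma$ is constant on each $R_\eps$. Take a multiplicative character $\chi$ of order $2^a$. Then $S$ is a linear combination of the characters $\chi^u$ with $u$ odd, and
\[
\sum_{b\neq0}\chi^u(b)\psi(-bz)=G(\chi^u)\,\chi^u(-1/z)\qquad(z\neq0),
\]
where $G$ denotes the Gauss sum. Recall that $G(\chi^{up})=G(\chi^u)$ \cite[Theorem~5.12]{LN}. Since $p^2\equiv9\pmod{16}$, the powers of $p^2$ modulo $2^a$ are all the residues that are $1$ modulo $8$. Hence $G(\chi^u)$ depends only on $u\bmod8$. With $\zeta=\omega^{2^{a-3}}$, we can therefore write $G(\chi^u)=\sum_{h=0}^7\gamma_h\chi^u(\zeta^h)$ for all odd $u$, where the $\gamma_h$ do not depend on $u$. Consequently,
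\[
\sigma(z)=\frac{i\lambda}{q}\sum_{h=0}^7\gamma_hS(-\zeta^h/z),
\]
and this depends only on the digits of $-1/z$.
\end{proof}

\section{Templates and sparse projections}

We will work with projections of unbounded size whose nonzero entries follow a fixed periodic pattern. This section describes two ways to pass from one pattern to another. Both take a direct sum of many copies, group the indices into \emph{cells}, and apply a Hadamard matrix in each cell.

\begin{defn}
A \emph{template} is a finite simple graph $H$ in which each edge $e=ij$ has an orientation and an integer \emph{shift} $s_e$. An \emph{$H$-projection of length $L$} is an orthogonal projection matrix $Q$, indexed by $V(H)\times\Z_L$, with the following properties:
\begin{enumerate}[(i)]
\item The diagonal entry at $(i,x)$ depends only on $i$. We call it the \emph{weight} $w_i$.
\item All off-diagonal entries vanish, except possibly for
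\[
Q_e(x):=Q\bigl((i,x),(j,x+s_e)\bigr)\qquad(e=ij\in E(H),\ x\in\Z_L)
\]
and the entries in the transposed positions.
\end{enumerate}
The \emph{mass} of $e$ at $x$ is $|Q_e(x)|^2$.
\end{defn}

Since $Q^2=Q$, the squared moduli of the off-diagonal entries in row $(i,x)$ sum to $w_i(1-w_i)$.

\subsection{Reweighting edges}

The first operation rescales the masses of different edges by different rational factors.

\begin{lemma}\label{lem:reweight}
Let $H$ be a template, let $\{n_e\}_{e\in E(H)}$ be positive integers, and let $N$ be a positive multiple of $\prod_en_e$. There is a template $H'$, whose vertices and edges lie over those of $H$ compatibly with incidence, orientations and shifts, and there are constants $\zeta_{e'}$, such that:
\begin{enumerate}[(i)]
\item The same number of vertices lies over each vertex of $H$, and this number divides a power of $N$. If $i$ is an end of $e$, then each vertex over $i$ meets $N^2/n_e$ edges over $e$.
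\item Every $H$-projection $Q$ yields an $H'$-projection $Q'$ of the same length, in which each vertex over $i$ has weight $w_i$, and each edge $e'$ over $e$ satisfies
\[
Q'_{e'}(x)=\zeta_{e'}Q_e(x),\qquad|\zeta_{e'}|^2=n_e/N^2.
\]
\end{enumerate}
If $N$ and all the $n_e$ are powers of $4$, then the $\zeta_{e'}$ can be taken real.
\end{lemma}

\begin{proof}
For each edge, take an abelian group $A_e$ of order $n_e$ with a flat unimodular function $f_e$. For instance, $t\mapsto\exp(\pi it(t+n)/n)$ is flat on $\Z_n$. For each vertex, take an abelian group $B_i$ of order $N/\prod_{e\ni i}n_e$. Put
\[
T=\prod_eA_e\times\prod_iB_i,\qquad T_i=\prod_{e\ni i}A_e\times B_i\leq T.
\]
Then $|T_i|=N$, and $T_i\cap T_j=A_e$ whenever $e=ij$.

Take the direct sum of copies of $Q$ indexed by $t\in T$. Conjugate copy $t$ by the diagonal matrix whose entry at $(i,x)$ is the product of $f_e(t_e)$ over the edges $e$ that start at $i$. A cell consists of the indices $(i,x)$ in the copies belonging to one coset of $T_i$. Conjugate by the unitary Fourier matrix of $T_i$ in each cell. The block of a cell with itself is $w_iI$, and it does not change.

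For $e=ij$, a coset of $T_i$ meets $N/n_e$ cosets of $T_j$, each in a coset of $A_e$. Every entry in the block between two such cells is $Q_e(x)/N$, times a constant phase, times a Fourier coefficient of $f_e$. This coefficient has modulus $\sqrt{n_e}$. All other off-diagonal blocks vanish, which proves (i) and (ii). For the last statement, use elementary abelian $2$-groups and the flat functions $(u,v)\mapsto(-1)^{u\cdot v}$.
\end{proof}

\subsection{Pairing edges}

The second operation adds the masses of two edges, by way of the identity $|\pm a\pm ib|^2=a^2+b^2$ for real $a$ and $b$. We need it to respect some extra structure.

\begin{defn}
A \emph{marking} of a template partitions its vertices into classes called \emph{cubes}, gives each cube a \emph{role} in $\{0,1\}$, and gives each vertex $i$ a \emph{corner} $\kappa(i)\in\F_2^3$. An edge is \emph{special} if its ends lie in the same cube, and \emph{ordinary} otherwise. We require that every special edge have shift $0$, and that the corners of its ends differ in exactly one coordinate, called its \emph{direction}. Vertices and special edges inherit the role of their cube. The marking is \emph{simple} if every cube has exactly one vertex at each corner.
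\end{defn}

A marking of $H$ pulls back to a marking of the template $H'$ in Lemma~\ref{lem:reweight}.

\begin{lemma}\label{lem:pair}
Let $H$ be a template with a simple marking. Let $e\mapsto e^*$ be an involution on $E(H)$ that fixes the special edges, and that preserves the shift, the role of the initial vertex and the role of the terminal vertex. There is a marked template $H'$ such that every real $H$-projection $Q$ whose weights depend only on the role yields an $H'$-projection $Q'$ of the same length, with the same weight in each role, as follows:
\begin{enumerate}[(i)]
\item Each ordinary edge of $H'$ has mass $c\,\bigl(Q_e(x)^2+Q_{e^*}(x)^2\bigr)$ at $x$, for some ordinary edge $e$ of $H$ and some positive rational $c$.
\item Each special edge of $H'$ has entry $\zeta Q_e(x)$ at $x$, for some special edge $e$ of $H$ with the same role and direction, and some $\zeta$ with $|\zeta|^2$ a positive rational.
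\end{enumerate}
Here $e$, $c$ and $\zeta$ depend only on the edge of $H'$, and not on $Q$ or $x$.
\end{lemma}

\begin{proof}
Write $V=V(H)$. Extend $*$ to ordered pairs of distinct vertices, so that it commutes with reversal and fixes nonadjacent pairs. Let $\Pi$ be the group of role-preserving permutations of $V$ that send cubes to cubes, acting on the corners of each cube by a translation. It is transitive on the ordered pairs of vertices that lie in different cubes and have given roles. Thus every ordered pair $a$ lies in the same $\Pi$-orbit as $a^*$.

Let $\Omega=\Pi\times\{\pm1,\pm i\}^V$. For $\omega=(\pi,\gamma)\in\Omega$, define a projection
\[
Q^\omega\bigl((A,x),(B,x')\bigr)=\gamma_A\overline{\gamma_B}\;Q\bigl((\pi A,x),(\pi B,x')\bigr).
\]
Fix distinct $A,B\in V$. For each ordered pair $a$, the number of $\omega$ with $(\pi A,\pi B)=a$ and $\gamma_A\overline{\gamma_B}$ real equals the number with $(\pi A,\pi B)=a^*$ and $\gamma_A\overline{\gamma_B}$ imaginary. Matching these sets gives an involution $\tau_{AB}=\tau_{BA}$ of $\Omega$. It replaces $(\pi A,\pi B)$ by $(\pi A,\pi B)^*$ and multiplies $\gamma_A\overline{\gamma_B}$ by $\pm i$.

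Next, we arrange for cells to meet only along these matchings. Let $\{u_{AB}\}$ be the standard basis of $\F_2^{\binom V2}$, and put
\[
g_{AB}=(\tau_{AB},u_{AB})\in G:=\operatorname{Sym}(\Omega)\times\F_2^{\binom V2}.
\]
Let $G_A$ be generated by the $g_{AB}$ with $B\neq A$. Every positive integer, when multiplied by a large enough power of $2$, is the order of a real Hadamard matrix~\cite{Seberry}. So we may choose an elementary abelian $2$-group $Z_A$ for which $N_A=|G_A||Z_A|$ is such an order. Put
\[
T=\Omega\times G^V\times\prod_{A\in V}Z_A.
\]
Let $\hat g_{AB}$ act on $T$ by applying $\tau_{AB}$ to the first coordinate and multiplying coordinates $A$ and $B$ of $G^V$ on the left by $g_{AB}$. Let $S_A$ be generated by the $\hat g_{AB}$ with $B\neq A$ and the translations of $Z_A$.

An element of $S_A$ is determined by its actions on $Z_A$ and on coordinate $A$ of $G^V$. Indeed, the latter records its action on $\Omega$ and the parity with which each generator occurs. Hence every $S_A$-orbit has size $N_A$. For $B\neq A$, an element of $S_B$ acts trivially on $Z_A$, and it acts on coordinate $A$ of $G^V$ by $1$ or $g_{AB}$. It follows that an $S_A$-orbit and an $S_B$-orbit either are disjoint or meet in exactly two points, $t$ and $\hat g_{AB}t$.

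Take the direct sum over $t\in T$ of $Q^{\omega(t)}$, where $\omega(t)$ is the first coordinate of $t$. A cell consists of the indices $(A,x)$ in the copies belonging to one $S_A$-orbit. Its block with itself is scalar. Conjugate by a normalized real Hadamard matrix in each cell, and give the new vertices the cube and corner of $A$. Between two cells whose orbits meet, either all entries vanish, or (after possibly interchanging $A$ and $B$) they have the form
\[
\frac{\gamma_A\overline{\gamma_B}}{\sqrt{N_AN_B}}\bigl(\pm Q_e(x)\pm iQ_{e^*}(x)\bigr),\qquad e=(\pi A,\pi B).
\]
Here $e$ is special exactly when $A$ and $B$ lie in the same cube. In that case $e^*=e$, and its direction is the coordinate in which $\kappa(A)$ and $\kappa(B)$ differ.
\end{proof}

\section{Projections with prescribed masses}

We now build sparse projections whose weights are those of Lemma~\ref{lem:maindiag}. We would like every mass to be a fixed rational multiple of $\beta^2$. This is too much to ask, since the masses in a row sum to $w_i(1-w_i)$, which varies with $\sigma_\eps$. Instead, we confine the discrepancy to the special edges.

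Given $w_0$ and $\delta>0$, we call $(L,w,\sigma)$ \emph{admissible} if $L$ is a positive integer and
\[
Lw\in\Z,\qquad|w-w_0|<\delta,\qquad|\sigma_\eps|<\delta,\qquad\sigma_{\bar\eps}=-\sigma_\eps\qquad(\eps\in\F_2^3).
\]
In this section, $\beta>0$ is defined by $\beta^2=w(1-w)-\frac18\sum_\eps\sigma_\eps^2$.

\begin{prop}\label{prop:main}
For each $w_0\in(0,1/2]$, there are constants $\delta,K>0$, a marked template $H$, positive rationals $c_e$ and unimodular numbers $\zeta_e$ with the following property. For every admissible $(L,w,\sigma)$, there are $H$-projections $\{Q^\eps\}_{\eps\in\F_2^3}$ of length $L$ such that:
\begin{enumerate}[(i)]
\item In $Q^\eps$, each vertex of role $\rho$ has weight $w+(-1)^\rho\sigma_\eps$.
\item Each ordinary edge $e$ has mass $c_e\beta^2$, for all $x$ and $\eps$.
\item Each special edge $e$ of direction $k$ and role $\rho$ satisfies
\[
Q^\eps_e(x)=\zeta_e\,\beta\sqrt{c_e\bigl(1+\eta_{k,\rho}(\eps)\bigr)}.
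\]
Here $\eta_{k,\rho}(\eps)$ is real, depends only on $\eps_1,\dots,\eps_k$, changes sign when $\eps_k$ changes, and has absolute value at most $K\max|\sigma|$.
\end{enumerate}
\end{prop}

\begin{proof}
All templates and constants below depend only on $w_0$, and we decrease $\delta$ finitely many times. Put $\beta_0^2=w_0(1-w_0)$, so that $\beta\to\beta_0$ as $\delta\to0$. Let $N=2^h$ be a power of $4$ with $61/\sqrt N<w_0/32$. Let $D$ be the power of $4$ with $w_0N/4<D\leq w_0N$. Fix $\eps$, and put $w_u=w+(-1)^u\sigma_\eps$ for $u\in\Z_{2L}$. We write $u=2x+\rho$, where $x\in\Z_L$ and $\rho\in\{0,1\}$ is the role.

\smallskip
\emph{Step 1: A real projection with the right weights.}
Let $J$ consist of the nonzero elements of $\F_2^h$ together with twelve \emph{spare} symbols. Let $Z=\F_2^{\{1,\dots,D\}\times J}$. For each $(u,z)\in\Z_{2L}\times Z$, take a cell of $N$ \emph{slots}, indexed by $\F_2^h$. In every cell we designate, in the same way, $D$ donor slots, four link slots, two carry slots and $F$ full slots. The integer $F$ is chosen so that
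\[
Nw_0-D/2-2-F\in[1/2,3/2].
\]
Then $F\geq0$ and $D+6+F\leq N$. The remaining slots are empty. We define a projection on the set of all slots as a direct sum of the following blocks.

\emph{Links.} Since $\sum_uNw_u=2NLw\in\Z$, there are numbers $f_u\in[-1/2,1/2)$ with
\[
f_u\equiv f_{u-1}+Nw_u\pmod1\qquad(u\in\Z_{2L}).
\]
Fix a rational $c_0$ with $1/4<c_0\beta_0^2<3/8$. For small $\delta$, the same bounds hold for $c_0\beta^2$. We can then define real numbers
\[
\xi_u^\pm=\frac{f_u}2\pm\frac12\sqrt{1-2c_0\beta^2-f_u^2},\qquad a_u^\pm=\sqrt{1/4-(\xi_u^\pm)^2},
\]
and they satisfy
\begin{equation}\label{eq:link}
\xi_u^++\xi_u^-=f_u,\qquad(a_u^+)^2+(a_u^-)^2=c_0\beta^2.
\end{equation}
Fix four distinct elements $z_0^\pm,z_1^\pm\in Z$. For each $u=2x+\rho$, each $z$ and each sign, put the projection
\[
\begin{pmatrix}1/2+\xi_u^\pm&a_u^\pm\\a_u^\pm&1/2-\xi_u^\pm\end{pmatrix}
\]
on one link slot of $(u,z)$ and one link slot of $(u+1,z+z_\rho^\pm)$. In each cell, the four link slots serve the two outgoing and two incoming links in a fixed order.

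\emph{Donors.} Order $J$. For $1\leq d\leq D$ and $j\in J$, let $\Gamma_{d,j}$ be the signed permutation matrix on $\C^Z$ that changes coordinate $(d,j)$ of $z$, with sign $(-1)^{\sum_{j'<j}z_{d,j'}}$. For fixed $d$, these are anticommuting real symmetric involutions. On the $d$th donor slots of the cells $\{(u,z)\}_{z\in Z}$, put
\[
\tfrac12I+\sum_{j\in J}a_{u,j}\Gamma_{d,j}.
\]
This is a projection for any $a_{u,j}\geq0$ with $\sum_ja_{u,j}^2=1/4$. We choose these numbers later.

\emph{Other slots.} Put the $1\times1$ block $1$ on each full slot, and $0$ on each empty slot. The number
\[
(Nw_u-D/2-2-F)-f_u+f_{u-1}
\]
is an integer, and it lies in $\{0,1,2\}$ when $\delta$ is small. Put $1$ on this many carry slots of $(u,z)$, and $0$ on the others.

Let $\lambda_u\colon\F_2^h\to[0,1]$ list the diagonal entries in a cell $(u,z)$. By construction, they sum to $Nw_u$. Conjugate by the unitary Fourier matrix of $\F_2^h$ in every cell. Any two cells were joined by at most one entry, so the result is a real $H_1$-projection with weights $w_u$, for a template $H_1$ on $\{0,1\}\times Z\times\F_2^h$. The edges of $H_1$ come in three kinds.
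\begin{itemize}
\item \emph{Inner edges} of class $\nu\in\F_2^h\setminus\{0\}$ join vertices of one cell that differ by $\nu$. Their entries are $\hat\lambda_u(\nu)/N$, where $\hat\lambda_u(\nu)=\sum_v(-1)^{v\cdot\nu}\lambda_u(v)$. Each vertex meets one such edge.
\item \emph{Donor edges} of class $j\in J$ have entries $\pm a_{u,j}/N$. Each vertex meets $DN$ of them.
\item \emph{Link edges} run from $u=2x+\rho$ to $u+1$ and have shift $\rho$. Their entries are $a_u^+/N$ or $a_u^-/N$, up to sign.
\end{itemize}
Inner and donor edges have shift $0$ and stay within one role. The \emph{load} of a class is its total mass at a vertex. Thus, the inner and donor loads are
\[
X_{u,\nu}=\hat\lambda_u(\nu)^2/N^2\qquad\text{and}\qquad Y_{u,j}=Da_{u,j}^2/N.
\]
We are free to choose any loads $Y_{u,j}\geq0$ with $\sum_jY_{u,j}=D/(4N)$. Since $\sum_v\lambda_u(v)(1-\lambda_u(v))=D/4+2c_0\beta^2$, Parseval's identity gives
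\begin{equation}\label{eq:row}
\sum_{\nu\neq0}X_{u,\nu}+\frac D{4N}+\frac{2c_0\beta^2}N=w_u(1-w_u).
\end{equation}

\smallskip
\emph{Step 2: Complementing the inner loads.}
Let $A_\nu$ be the value that $\hat\lambda_u(\nu)$ would take if $\lambda_u$ were zero on the link and carry slots. It depends only on $w_0$ and $\nu$. We have $|\hat\lambda_u(\nu)-A_\nu|\leq6$, and $\sum_\nu|A_\nu|\leq N^{3/2}$ by Parseval and Cauchy--Schwarz. With $X_\nu=(|A_\nu|+6)^2/N^2$, it follows that
\[
0\leq X_\nu-X_{u,\nu}\leq\frac{24|A_\nu|+36}{N^2},\qquad\sum_{\nu\neq0}(X_\nu-X_{u,\nu})\leq\frac{60}{\sqrt N}.
\]
Fix rationals $c_\nu$ with $X_\nu<c_\nu\beta_0^2<X_\nu+N^{-3/2}$, and take $\delta$ so small that the same holds with $\beta$ in place of $\beta_0$. Set
\begin{equation}\label{eq:comp}
Y_{u,\nu}=c_\nu\beta^2-X_{u,\nu}>0\qquad(\nu\neq0).
\end{equation}
These loads sum to less than $61/\sqrt N<w_0/32$, while $D/(4N)>w_0/16$. So more than $w_0/32$ remains for the twelve spare classes. By \eqref{eq:row}, the exact remainder is
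\[
c_*\beta^2+\Delta_\rho(\eps),\qquad\text{where}\quad c_*=1-\frac{2c_0}N-\sum_{\nu\neq0}c_\nu,\quad\Delta_\rho(\eps)=w_u(1-w_u)-\beta^2.
\]
Notice that $\Delta_\rho$ does not depend on $x$, has mean zero over $\eps$, and satisfies $|\Delta_\rho|\leq2\max|\sigma|$. In particular, the rational number $c_*$ is positive.

Let $\Delta_{k,\rho}$ be the average of $\Delta_\rho$ over $\eps_{k+1},\dots,\eps_3$, minus its average over $\eps_k,\dots,\eps_3$. Then
\[
\Delta_\rho=\Delta_{1,\rho}+\Delta_{2,\rho}+\Delta_{3,\rho},
\]
where $\Delta_{k,\rho}$ depends only on $\eps_1,\dots,\eps_k$ and changes sign with $\eps_k$.

\smallskip
\emph{Step 3: Making the classes the same size.}
Apply the real case of Lemma~\ref{lem:reweight} to $H_1$, with $n_e=DN$ for donor edges and $n_e=1$ for the others. In the resulting template $H_2$, every inner or donor class is a regular graph of the same degree $d_0$ on the vertices of each role. Each of its edges has mass equal to the load divided by $d_0$, and the entry on a donor edge is a fixed real multiple of $a_{u,j}$. Let $n$ be the number of edges in one such class and one role. For each $\rho$, the $+$ and $-$ link edges leaving role $\rho$ are equal in number, and their masses are a common rational multiple of $(a_u^+)^2$ and $(a_u^-)^2$, respectively.

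\smallskip
\emph{Step 4: Concentrating the discrepancy.}
Assign four spare classes to each $k\in\{1,2,3\}$. Take $n$ disjoint copies of $H_2$, indexed by $t\in\{0,\dots,n-1\}$. In copy $t$, give the four classes assigned to $k$ the loads
\[
\frac{c_*\beta^2}{12}+\ell\,\Delta_{k,\rho}(\eps),\qquad\ell=t+1,\ -t,\ n,\ -n,
\]
and call $\ell$ the \emph{label} of their edges. The twelve loads sum to $c_*\beta^2+\Delta_\rho(\eps)$, as required, and they are positive when $\delta$ is small.

Fix $k$ and $\rho$, and count edges in all $n$ copies. Each label $\ell$ with $|\ell|<n$ appears on $n$ edges. The label $-n$ appears on $n^2$ edges, and the label $n$ appears on $n^2+n$ edges. Select one edge with label $n$ from each copy, and call it \emph{selected for $k$}. Since the classes are regular and each role has more than eight vertices, we can do this for all $k$ and $\rho$ so that the selected edges are pairwise disjoint.

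Now define an involution $*$ on the edges.
\begin{itemize}
\item It fixes the selected edges and the edges with label $0$.
\item For each $k$ and $\rho$, it matches the remaining edges of label $\ell$ with those of label $-\ell$.
\item In each role, it matches inner edges of class $\nu$ with donor edges of class $\nu$.
\item It matches $+$ link edges with $-$ link edges leaving the same role.
\end{itemize}
If $e$ is not selected, then the masses of $e$ and $e^*$ at $x$ sum to a fixed positive rational multiple of $\beta^2$. For spare edges this follows from the labels, and for the others it follows from \eqref{eq:comp} and \eqref{eq:link}. An edge selected for $k$ in role $\rho$ has an entry of fixed sign and mass
\[
\frac{c_*\beta^2}{12d_0}\bigl(1+\eta_{k,\rho}(\eps)\bigr),\qquad\eta_{k,\rho}=\frac{12n\,\Delta_{k,\rho}}{c_*\beta^2}.
\]

\smallskip
\emph{Step 5: Pairing.}
Take eight disjoint copies of everything. If a vertex is not on a selected edge, let its eight copies form a cube. If an edge is selected for $k$, split its eight copies into two groups of four. Make each group into a cube, with the four edges running in direction $k$. This is a simple marking whose special edges are exactly the selected ones. Lemma~\ref{lem:pair} now gives the required template and projections.
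\end{proof}

\section{Fiducial projections from cyclotomy}

It remains to identify the index set of a sparse projection with $\F_q^\times$, in such a way that the entries on each diagonal form a flat function. Since $p\nmid q-1$, we cannot partition $\F_q^\times$ into cosets of an additive subgroup. For this reason we use flat functions that vanish at the origin.

\begin{lemma}\label{lem:flat}
Let $s$ be an odd prime power.
\begin{enumerate}[(i)]
\item There is a flat function on $\F_s^2$ that vanishes at $0$ and is unimodular elsewhere.
\item Suppose $s\equiv3\pmod4$, and split the lines through $0$ into two halves of equal size. For every sufficiently small real $\eta$, there is a flat function $f$ with $f(0)=0$ such that, away from $0$, we have $|f|^2=1+\eta$ on the first half and $|f|^2=1-\eta$ on the second.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=1/(s-1)$. Suppose the $s+1$ lines $\ell$ carry unimodular numbers $u_\ell$ with $\sum_\ell u_\ell=-c$. Define $f(0)=0$ and $f=u_\ell+c$ on $\ell\setminus\{0\}$, and observe that $\sum_\ell(u_\ell+c)=sc$. The Fourier coefficient of $f$ at the trivial character is $(s-1)sc=s$. Any other character is trivial on exactly one line $\ell$, and the coefficient there is $s(u_\ell+c)-sc=su_\ell$. Hence $f$ is flat.

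For (i), take the $u_\ell$ in conjugate pairs with real part $-c/(s+1)$. For (ii), each half has an even number of lines. Take conjugate pairs with real part $-c/(s+1)+\xi$ on the first half and $-c/(s+1)-\xi$ on the second. Then $|f|^2=s^2/(s^2-1)\pm2c\xi$. In both cases, rescale.
\end{proof}

The identification itself comes from a standard consequence of Weil's bound; compare~\cite{BP}.

\begin{lemma}\label{lem:weil}
Given $M$ and $n$, the following holds for all sufficiently large $q\equiv1\pmod M$. Let $\ell_1,\dots,\ell_n$ be nonzero, pairwise nonproportional linear forms on a vector space over $\F_q$, and let $C_1,\dots,C_n$ be cosets of the subgroup of index $M$ in $\F_q^\times$. Then some vector $v$ satisfies $\ell_i(v)\in C_i$ for all $i$.
\end{lemma}

\begin{proof}
Fewer than $q$ hyperplanes cannot cover the space. So we can choose $v'$ with all $\ell_i(v')\neq0$, and then $v''$ for which the ratios $a_i=\ell_i(v'')/\ell_i(v')$ are distinct. Now $\ell_i(v''+\xi v')=\ell_i(v')(\xi+a_i)$. Expand the indicator functions of the $C_i$ in multiplicative characters. By Weil's bound \cite[Theorem~5.41]{LN}, each nontrivial sum $\sum_\xi\prod_i\chi_i(\xi+a_i)$ has modulus at most $(n-1)\sqrt q$. The number of suitable $\xi$ is therefore $q/M^n+O(n\sqrt q)$.
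\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By compactness, finitely many of the intervals $(w_0-\delta,w_0+\delta)$ from Proposition~\ref{prop:main} cover $[\alpha,1/2]$. Let $p\equiv3\pmod8$ be a prime that does not divide the number of vertices of any of the corresponding templates, nor the numerator or denominator of any $c_e$. We treat these templates one at a time.

\smallskip
\emph{Equal masses.}
Choose an integer $\Lambda$ prime to $p$ for which every $n_e=\Lambda^2/c_e$ is an integer. Choose a power $s$ of $p$ with $\prod_en_e\mid s^2-1$, and put $\Theta=(p^2-1)(s^2-1)$. Apply Lemma~\ref{lem:reweight} with $N=\Lambda\Theta$. This gives a marked template $H=(V,E)$ that satisfies Proposition~\ref{prop:main} with $c_e=\Theta^{-2}$ for every edge, and with $|V|$ prime to $p$. Sum the squared moduli of the off-diagonal entries of $Q^\eps$, and average over $\eps$. We obtain $|V|\beta^2=2|E|\beta^2/\Theta^2$, so
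\begin{equation}\label{eq:count}
2|E|=|V|\Theta^2.
\end{equation}

\smallskip
\emph{Copies.}
We index copies of these projections by a product of sets $T_c$, each contained in a vector space $U_c$ over $\F_p$. Put $T_0=\F_p^2\setminus\{0\}$. The coordinates $c$ are as follows.
\begin{itemize}
\item For an ordinary edge $e$, let $T_e=T_0^2\times(\F_s^2\setminus\{0\})^2$. It has $\Theta^2$ elements.
\item For a special edge $e$, let $T_e=T_0\times(\F_s^2\setminus\{0\})^2$.
\item For $k\in\{1,2,3\}$, let $T_k=T_0$.
\item There is one more coordinate $\infty$, whose size we choose next.
\end{itemize}
The number $|V|\prod_{c\neq\infty}|T_c|$ is prime to $p$. Let $q_0$ be a power of $p$ such that $M:=q_0-1$ is divisible by this number, for each of our finitely many templates. Choose $T_\infty$ so that $T=\prod_cT_c$ satisfies $|V||T|=M$. Notice that $8\mid M$.

By Lemma~\ref{lem:flat}(i), each $T_e$ carries a unimodular function $f_e$ whose extension by zero to $U_e$ is flat. Split the lines of $\F_p^2$ into two halves, labeled by $\F_2$. For $t\in T$, let $\eps(t)\in\F_2^3$ record the halves that contain $t_1$, $t_2$ and $t_3$.

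Now let $q=q_0^j$ with $j$ odd and large. Then $L=(q-1)/M$ is odd. Let $g$ generate the subgroup $C\leq\F_q^\times$ of order $L$, and note that $-1\notin C$. Let $r$ be as in the theorem, and put $w=r/(q-1)$. Then $Lw=r/M\in\Z$ and $w\in[\alpha,1/2]$. Take $R_\eps$ and $\sigma_\eps$ from Lemma~\ref{lem:maindiag}. Since $|C|$ is odd, each $R_\eps$ is a union of $M/8$ cosets of $C$. Since $\sigma_\eps^2<8/q$, the triple $(L,w,\sigma)$ is admissible for one of our templates. By Lemma~\ref{lem:maindiag}(i), the number $\beta$ of Section~4 agrees with that of Section~2. Let $Q^\eps$ be the resulting projections.

The numbers $\eta_{k,\rho}$ are $O(q^{-1/2})$, so Lemma~\ref{lem:flat}(ii) applies to them. It provides unimodular functions $\theta_{k,\rho}(t)$, depending only on $t_k$ and $\eps_1(t),\dots,\eps_{k-1}(t)$, such that
\begin{equation}\label{eq:theta}
t_k\longmapsto\theta_{k,\rho}(t)\sqrt{1+\eta_{k,\rho}(\eps(t))}
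\end{equation}
is flat on $\F_p^2$ when the other coordinates are fixed. For a vertex $i$ of role $\rho(i)$, define
\[
\gamma_i(t)=\prod_{e\text{ starts at }i}f_e(t_e)\prod_{k:\,\kappa(i)_k=1}\theta_{k,\rho(i)}(t).
\]
Let $Q_t$ be the conjugate of $Q^{\eps(t)}$ by the diagonal matrix with entry $\gamma_i(t)$ at $(i,x)$.

\smallskip
\emph{Positions.}
Consider all choices of elements $v_i\in\F_q$ and $\F_p$-linear maps $A_{i,c}\colon U_c\to\F_q$, for $i\in V$ and all coordinates $c$, subject to two conditions:
\begin{enumerate}[(a)]
\item $A_{i,e}=g^{s_e}A_{i',e}$ for each edge $e=ii'$.
\item $A_{i,k}=A_{i',k}$ when $i$ and $i'$ lie in the same cube and their corners agree outside coordinate $k$.
\end{enumerate}
These choices form a vector space over $\F_q$. On this space, define linear forms
\[
\varphi(i,t)=v_i+\sum_cA_{i,c}(t_c),\qquad y(e,t)=g^{s_e}\varphi(i',t)-\varphi(i,t)\qquad(e=ii').
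\]
The \emph{shared} coordinates of an edge $e$ are $e$ itself and, if $e$ is special, its direction $k$. By (a) and (b), the form $y(e,t)$ does not depend on the shared coordinates of $t$. For any other coordinate $c$, the maps $A_{i,c}$ and $A_{i',c}$ can be chosen independently. Thus $y(e,t)$ determines the unshared coordinates of $t$. A \emph{bundle} is an edge together with values for its unshared coordinates. Every bundle extends to $\Theta^2$ elements of $T$, so by \eqref{eq:count} there are $|E||T|/\Theta^2=M/2$ bundles.

We now have $M$ distinct forms $\varphi(i,t)$ and $M/2$ distinct forms $y(e,t)$. The former involve exactly one of the variables $v_i$, with coefficient $1$. The latter involve exactly two, which determine $e$, and the initial vertex has coefficient $-1$. So no two of these forms are proportional.

Define the \emph{type} of $(i,t)$ to be $\eps(t)$ if $\rho(i)=0$, and $\overline{\eps(t)}$ otherwise. Each type occurs $M/8$ times, and a pair of type $\eps$ has weight $w+\sigma_\eps$. By Lemma~\ref{lem:weil}, we can choose the $v_i$ and $A_{i,c}$ so that:
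\begin{itemize}
\item the elements $\varphi(i,t)$ represent each coset of $C$ once, with those of type $\eps$ lying in $R_\eps$;
\item the elements $y(e,t)$, one for each bundle, represent each coset of $\{\pm1\}C$ once.
\end{itemize}
Then $(i,x,t)\mapsto g^x\varphi(i,t)$ is a bijection from $V\times\Z_L\times T$ to $\F_q^\times$. Use it to regard $\bigoplus_tQ_t$ as a matrix indexed by $\F_q^\times$, and add a zero row and column at the origin. Call the result $P$.

\smallskip
\emph{Verification.}
The matrix $P$ is an orthogonal projection, and its main diagonal is the function $d$ of Lemma~\ref{lem:maindiag}. Hence its rank is $w(q-1)=r$, and $|\tr(PW_{0,b})|=\beta$ for $b\neq0$.

Let $y\neq0$. Since $W_{y,b}^*$ is a unimodular multiple of $W_{-y,-b}$, we may replace $y$ by $-y$ if necessary. So assume that $y=g^xy(e,t)$, for a unique $x$ and a unique bundle with edge $e=ii'$. The nonzero entries $P(z,z+y)$ are exactly
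\begin{equation}\label{eq:entries}
\gamma_i(t)\,\overline{\gamma_{i'}(t)}\;Q_e^{\eps(t)}(x),\qquad\text{located at }z=g^x\varphi(i,t),
\end{equation}
as the shared coordinates of $t$ vary. The location $z$ is an affine function of those coordinates over $\F_p$. By \eqref{eq:diag}, $\tr(PW_{y,b})$ is therefore a phase times a Fourier coefficient of \eqref{eq:entries}, viewed as a function of the shared coordinates and extended by zero.

If $e$ is ordinary, then only $t_e$ varies, and \eqref{eq:entries} is $f_e(t_e)$ times a constant of modulus $\beta/\Theta$. If $e$ is special of direction $k$, then $t_e$ and $t_k$ vary. The ends of $e$ have the same role $\rho$, and their corners differ only in coordinate $k$, so the factors $\theta_{k',\rho}$ with $k'\neq k$ cancel. By Proposition~\ref{prop:main}(iii), \eqref{eq:entries} is a constant of modulus $\beta/\Theta$, times $f_e(t_e)$, times the function \eqref{eq:theta} or its conjugate. In both cases the function is flat, and its squared moduli sum to $\beta^2$. Thus $|\tr(PW_{y,b})|=\beta$ for every $b$.
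\end{proof}

We close by comparing the resulting sizes with the divisibility conditions from the introduction.

\begin{cor}
Fix $\alpha$, $p$ and $q_0$ as in Theorem~\ref{thm:main}. For each $q$ and $r$ in that theorem, the Heisenberg group over $\F_q$ generates an $r$-SIC in $\C^q$ and an ETF with $(m,n)=(rq,q^2)$. Moreover:
\begin{enumerate}[(i)]
\item Every number in $[\alpha,1/2]$ is a limit of the ratios $r/q=m/n$. Letting $\alpha\to0$ and replacing $P$ by $I-P$ gives every limit in $[0,1]$.
\item None of these sizes satisfies \eqref{eq:int}. Hence none is the size of an ETF from a difference set, or of an equiangular central group frame.
\item For all but $q^{o(1)}$ of the ranks $r$, none of $m$, $n-m$ and $n-1$ divides the product of the other two. In particular, Fickus's conjecture is false.
\end{enumerate}
\end{cor}

\begin{proof}
Existence follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:fid}, and (i) holds because consecutive ratios differ by $(q_0-1)/q$. Modulo $n-1$, we have
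\[
-m(m-1)\equiv m(n-m)=q^2r(q-r)\equiv r(q-r),
\]
and $0<r(q-r)<n-1$. So $n-1$ divides neither $m(m-1)$ nor $m(n-m)$. Together with \cite[Corollary~3.5]{IJM}, this proves (ii). If $m\mid(n-m)(n-1)$, then $r\mid q(q^2-1)$. If $n-m\mid m(n-1)$, then $q-r\mid q(q^2-1)$. The number $q(q^2-1)$ has only $q^{o(1)}$ divisors, while the number of ranks is proportional to $q$.
\end{proof}

\begin{rem}
The constants in our proof are enormous, and the method does not reach ranks that are small compared with $q$. It also uses additive subgroups of $\F_q$ in an essential way. It therefore leaves open whether \eqref{eq:AFK} is necessary for the Heisenberg group over $\Z_d$ with $d$ prime, apart from $r=(d\pm1)/2$, where it holds automatically. We do not know whether the restriction $q_0-1\mid r$ can be removed from Theorem~\ref{thm:main}.
\end{rem}

\end{document}
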